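\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm, amssymb, amsmath, amsfonts, mathrsfs}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Chaos expansion of 2D PAM: a short proof]{A short proof of the chaos expansion of 2D parabolic Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gu and Huang which expresses the Wiener chaos coefficients of the 2D parabolic Anderson model through the density of the annealed polymer. It rests on one estimate for a single Brownian path, derived here from It\^o's formula, and it gives the explicit time range $t<1/8$.
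\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\dot W$ be a white noise on $\R^2$, built on a probability space $(\Omega,\mathcal F,\PP)$. The parabolic Anderson model with potential $\dot W$ is the formal equation
\begin{equation}\label{e.pam}
\partial_t u=\frac12\Delta u+u\cdot(\dot W-\infty),\qquad u(0,\cdot)=u_0.
\end{equation}
It was given a meaning in \cite{GIP,H,HL}, as a limit of regularized equations. To describe them, fix an even, nonnegative $\varphi\in C_c^\infty(\R^2)$ of integral one, and put
\[
\varphi_\eps=\eps^{-2}\varphi(\cdot/\eps),\qquad \dot W_\eps=\varphi_\eps\star\dot W,\qquad R_\eps=\varphi_\eps\star\varphi_\eps,\qquad \eps\in(0,1].
\]
For a bounded measurable $u_0$, the regularized equation is
\begin{equation}\label{e.smooth}
\partial_t u_\eps=\frac12\Delta u_\eps+u_\eps(\dot W_\eps-C_\eps),\qquad u_\eps(0,\cdot)=u_0,\qquad C_\eps=\frac1\pi\log\eps^{-1}.
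\end{equation}

Gu and Huang \cite{GH} proved that $u_\eps(t,x)$ converges in $L^2(\Omega)$ when $t$ is small, and they identified the chaos expansion of the limit. They bound each coefficient and pass to the limit in it, using the moments and the convergence of the mutual intersection local time of two Brownian motions. They also import uniform exponential bounds from Gu and Xu \cite[Lemma A.1]{GX}, whose proof relies on Le Gall's moment formula, the results of \cite{LG94}, and an iteration over dyadic scales. Mutual intersections likewise drive the recent $L^2$ constructions of related models in \cite{D,GLP}.

The purpose of this note is to prove the theorem without these ingredients. Two Brownian paths issued from the same point form one Brownian path of twice the duration, so an estimate for one path controls the second moment. This lets us replace $u_\eps$ by a series whose coefficients are mollifications of \emph{fixed} functions. Such a series converges as soon as it is bounded, so no coefficient has to be estimated. The one-path estimate is proved in full, and the proof quotes no result on intersection local times.

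\subsection{Elements of Wiener chaos}

We need two standard facts about the multiple Wiener integrals $I_n$, see \cite[Section 1.1]{N}. Let $\Sym f$ be the average of $f(y_1,\ldots,y_n)$ over the permutations of $y_1,\ldots,y_n\in\R^2$. First, integrals of different orders are orthogonal, and
\begin{equation}\label{e.iso}
I_n(f)=I_n(\Sym f),\qquad \EE[I_n(f)^2]=n!\,\|\Sym f\|_2^2,\qquad f\in L^2(\R^{2n}).
\end{equation}
Second, for $h\in L^2(\R^2)$ and $W(h)=\int h\,dW$,
\begin{equation}\label{e.wick}
e^{W(h)}=e^{\frac12\|h\|_2^2}\sum_{n=0}^\infty\frac1{n!}I_n(h^{\otimes n})\qquad\text{in }L^2(\Omega).
\end{equation}
Kernels of order $0$ are constants, on which $I_0$ is the identity.

\subsection{Self-intersection local time and the annealed polymer}

Let $B$ be a standard planar Brownian motion from the origin, independent of $\dot W$, with law $\PP_B$ and expectation $\EE_B$. The solution of \eqref{e.smooth} is given by the Feynman--Kac formula
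\begin{equation}\label{e.fk}
u_\eps(t,x)=\EE_B\Big[u_0(x+B_t)\exp\Big(\int_0^t\dot W_\eps(x+B_s)\,ds-C_\eps t\Big)\Big].
\end{equation}
We define a centered random variable $\gamma_\eps(t,B)$ and a number $m_\eps(t)$ by
\begin{equation}\label{e.split}
\int_0^t\int_0^sR_\eps(B_s-B_u)\,du\,ds-C_\eps t=\gamma_\eps(t,B)+m_\eps(t).
\end{equation}
An explicit integration, carried out in Appendix~\ref{s.const}, gives constants $\mu_1,\mu_2$ such that
\begin{equation}\label{e.mean}
m_\eps(t)=m(t)+O(\eps\sqrt t),\qquad m(t):=t(\mu_1+\mu_2\log t).
\end{equation}
The limit $\gamma(t,B)$ of $\gamma_\eps(t,B)$ is Varadhan's renormalized self-intersection local time \cite{V,LG92}. Lemma~\ref{l.exp} below reproves its existence, and shows that
\[
F(t):=\log\EE_B[e^{\gamma(t,B)}]
\]
is finite for $t<1/2$. The annealed polymer of length $t$ is the probability measure $d\hat\PP_{t,B}=e^{\gamma(t,B)-F(t)}d\PP_B$. For $0<s_1<\ldots<s_n<t$, we write $\mathscr F_{s_1,\ldots,s_n,t}$ for the density of $(B_{s_1},\ldots,B_{s_n},B_t)$ under $\hat\PP_{t,B}$, in a version which is jointly measurable in time and space (Appendix~\ref{s.meas}).

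With $[0,t]^n_<=\{0\le s_1<\ldots<s_n\le t\}$, the result is as follows. It is \cite[Theorem 1.1]{GH}, with $t_0=1/8$ for every $\varphi$ and $u_0$.

\begin{theorem}\label{t.main}
Let $t\in(0,1/8)$ and $x\in\R^2$. For $n\geq0$, the function
\begin{equation}\label{e.coeff}
\begin{aligned}
&f_n(y_1,\ldots,y_n;t,x)\\
&:=e^{m(t)+F(t)}\int_{\R^2}\int_{[0,t]^n_<}u_0(x+z)\,\mathscr F_{s_1,\ldots,s_n,t}(y_1-x,\ldots,y_n-x,z)\,ds\,dz
\end{aligned}
\end{equation}
belongs to $L^2(\R^{2n})$. The series
\[
u(t,x):=\sum_{n=0}^\infty I_n(f_n(\cdot;t,x))
\]
converges in $L^2(\Omega)$, and $u_\eps(t,x)\to u(t,x)$ in $L^2(\Omega)$ as $\eps\to0$.
\end{theorem}

\begin{remark}
Several ideas in the proof come from earlier work. The comparison variable $v_\eps$ below and its convolution structure are taken from \cite{GH}, where its coefficients appear, up to a constant factor, as $\tilde f_{\eps,n}$. The view of \eqref{e.pam} as a Wick-ordered polymer reweighted by $e^{\gamma}$ is developed in \cite{QRV}. Stochastic integral formulas for $\gamma$ go back to the Tanaka formulas of Rosen \cite{R} and Yor, and their use for exponential moments is due to Hu, Nualart and Song \cite{HNS}; see \cite{BT} for the same method in quantum field models. Lemma~\ref{l.exp} is a version of that method which is uniform in the mollifier. The relation between two paths and one path underlies Le Gall's treatment of $\gamma$ \cite{LG92,LG94}. There, mutual intersections are used to control self-intersections, and we go in the opposite direction.
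\end{remark}

\begin{remark}
We do not claim that $1/8$ is optimal, but some restriction on $t$ is needed. By \cite{LG94}, there is a finite $t_c$ such that $\EE_B[e^{\gamma(t,B)}]=\infty$ for $t>t_c$. If $u_0\equiv1$, the identity \eqref{e.double} below, which holds for all $t$, gives $\EE[u_\eps(t,x)^2]=e^{m_\eps(2t)}\EE_B[e^{\gamma_\eps(2t,B)}]$. By Fatou's lemma this tends to infinity when $t>t_c/2$. We refer to \cite{M} for the explosion of moments of the limiting equation.
\end{remark}

\section{Proof of the main result}

Fix $t\in(0,1/8)$ and $x\in\R^2$, and abbreviate $\gamma_\eps=\gamma_\eps(t,B)$, $\gamma=\gamma(t,B)$ and $f_n=f_n(\cdot;t,x)$. The exponential in \eqref{e.fk} is
\[
Z_\eps(B):=e^{W(\Phi^\eps_B)-C_\eps t},\qquad\text{where}\quad\Phi^\eps_B(y):=\int_0^t\varphi_\eps(y-x-B_s)\,ds.
\]
Since $R_\eps$ is even, \eqref{e.split} reads
\begin{equation}\label{e.norm}
\tfrac12\|\Phi^\eps_B\|_2^2-C_\eps t=\gamma_\eps+m_\eps(t).
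\end{equation}
For fixed $\eps$, the bound $\|\Phi^\eps_B\|_2\le t\|\varphi_\eps\|_2$ holds for every path. It justifies all exchanges of $\EE_B$ with $\EE$, $I_n$ and the sum over $n$ below.

The theorem follows from three lemmas, of which only the first involves any real estimation.

\begin{lemma}\label{l.exp}
For every $T>0$, $\gamma_\eps(T,B)$ converges in $L^2(\PP_B)$ as $\eps\to0$. If $\lambda\in\R$ and $2|\lambda|T<1$, then for all $\eps$,
\begin{equation}\label{e.exp}
\EE_B[e^{\lambda\gamma_\eps(T,B)}]\le(1-4\lambda^2T^2)^{-1/4}.
\end{equation}
The limit $\gamma(T,B)$ satisfies the same bound.
\end{lemma}

\begin{lemma}\label{l.double}
There is a constant $C$, independent of $\eps$, such that
\[
\big\|\EE_B[\psi Z_\eps(B)]\big\|_{L^2(\Omega)}\le C\|\psi\|_{L^2(\PP_B)}\qquad\text{for all }\psi\in L^2(\PP_B).
\]
\end{lemma}

\begin{lemma}\label{l.soft}
Let $g_n\in L^1(\R^{2n})$, $n\ge0$, be symmetric. Suppose that the series $v_\eps=\sum_nI_n(\varphi_\eps^{\otimes n}\star g_n)$ converge in $L^2(\Omega)$ and that $\sup_\eps\EE[v_\eps^2]<\infty$. Then $\sum_nn!\|g_n\|_2^2<\infty$, and $v_\eps\to\sum_nI_n(g_n)$ in $L^2(\Omega)$.
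\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $w=u_0(x+B_t)$, so that $u_\eps(t,x)=\EE_B[wZ_\eps(B)]$. We compare it with
\[
v_\eps:=\EE_B[w_\eps Z_\eps(B)],\qquad w_\eps:=w\,e^{\gamma+m(t)-\gamma_\eps-m_\eps(t)}.
\]
By Lemma~\ref{l.exp} and \eqref{e.mean}, $w_\eps\to w$ in probability. As $t<1/8$, we can pick $p>2$ with $4pt<1$. The Cauchy--Schwarz inequality and \eqref{e.exp} with $\lambda=\pm2p$ then show that $w_\eps$ is bounded in $L^p(\PP_B)$. Hence $w_\eps\to w$ in $L^2(\PP_B)$, and Lemma~\ref{l.double} yields
\begin{equation}\label{e.compare}
\|u_\eps(t,x)-v_\eps\|_{L^2(\Omega)}\to0,\qquad\sup_\eps\EE[v_\eps^2]<\infty.
\end{equation}

Next, by \eqref{e.wick} and \eqref{e.norm},
\[
v_\eps=\sum_{n=0}^\infty I_n\Big(\frac1{n!}\EE_B\big[w\,e^{\gamma+m(t)}(\Phi^\eps_B)^{\otimes n}\big]\Big).
\]
Splitting $[0,t]^n$ into $n!$ simplices, we see that the $n$-th kernel is the symmetrization of
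\[
\EE_B\Big[w\,e^{\gamma+m(t)}\int_{[0,t]^n_<}\prod_{j=1}^n\varphi_\eps(y_j-x-B_{s_j})\,ds\Big]=(\varphi_\eps^{\otimes n}\star f_n)(y_1,\ldots,y_n).
\]
The equality is the definition of $\mathscr F$, and $f_n\in L^1(\R^{2n})$ because $\mathscr F$ is a probability density. Thus Lemma~\ref{l.soft} applies with $g_n=\Sym f_n$, and together with \eqref{e.compare} it gives $u_\eps(t,x)\to\sum_nI_n(\Sym f_n)$ in $L^2(\Omega)$.

Finally, let $f_n^1\geq0$ be the function \eqref{e.coeff} for $u_0\equiv1$. We have just shown that $\Sym f_n^1\in L^2(\R^{2n})$, and $|f_n|\le\|u_0\|_\infty\,n!\,\Sym f_n^1$. So $f_n\in L^2(\R^{2n})$ and $I_n(f_n)=I_n(\Sym f_n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.exp}]
We write $\gamma_\eps(T,B)$ as an It\^o integral and show that the integrand has Gaussian tails. Let $q_v(y)=(2\pi v)^{-1}e^{-|y|^2/2v}$ and $K^\eps_r=\int_0^rq_v\star R_\eps\,dv$. The function $K^\eps$ is smooth with bounded derivatives for $r\le T$, and solves $\partial_rK^\eps_r=\frac12\Delta K^\eps_r+R_\eps$ with $K_0^\eps=0$. Moreover,
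\[
\nabla K^\eps_r=R_\eps\star k_r,\qquad k_r(y):=\int_0^r\nabla q_v(y)\,dv=-\frac{y}{\pi|y|^2}e^{-|y|^2/2r}.
\]
For fixed $u$, It\^o's formula for $s\mapsto K^\eps_{T-s}(B_s-B_u)$ on $[u,T]$ gives
\[
\int_u^TR_\eps(B_s-B_u)\,ds=K^\eps_{T-u}(0)+\int_u^T\nabla K^\eps_{T-s}(B_s-B_u)\cdot dB_s.
\]
We integrate in $u$ and subtract the mean. Since the integrand is bounded, the stochastic Fubini theorem applies, and
\begin{equation}\label{e.ito}
\gamma_\eps(T,B)=\int_0^TH^\eps_s\cdot dB_s,\qquad H^\eps_s:=\int_0^s(R_\eps\star k_{T-s})(B_s-B_u)\,du.
\end{equation}

To bound $H_s^\eps$ we use Kac's moment inequality (see \cite{FP}). If $h$ is a Borel function and $\EE_B|h(z+B_v)|\le\rho(v)$ for all $z\in\R^2$ and $v>0$, then
\begin{equation}\label{e.kac}
\EE_B\Big|\int_0^sh(B_s-B_u)\,du\Big|^n\le n!\int_{[0,s]^n_<}\prod_{j=1}^n\rho(v_j-v_{j-1})\,dv,\qquad v_0=0.
\end{equation}
Indeed, $(B_s-B_{s-v})_{v\le s}$ is a Brownian motion, so it suffices to expand the power, order the times, and integrate out the independent increments, starting from the last.

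As $q_v$ is radially decreasing, $\EE_B[|z+B_v|^{-1}]\le\EE_B[|B_v|^{-1}]=\sqrt{\pi/(2v)}$. Since $|k_r(y)|\le1/(\pi|y|)$ and $R_\eps$ is a probability density, we may take $\rho(v)=(2\pi v)^{-1/2}$ for $h=R_\eps\star k_{T-s}$. The right side of \eqref{e.kac} is then a Dirichlet integral, equal to $n!\,(s/2)^{n/2}/\Gamma(1+n/2)$. In particular $\EE_B|H^\eps_s|^2\le s$, and for $0\le2as<1$,
\begin{equation}\label{e.gauss}
\EE_B[e^{a|H^\eps_s|^2}]\le\sum_{j=0}^\infty\binom{2j}{j}\Big(\frac{as}2\Big)^j=(1-2as)^{-1/2}.
\end{equation}
A continuous martingale $M$ with $M_0=0$ satisfies $\EE_B[e^{2M_T-2\langle M\rangle_T}]\le1$, and therefore $\EE_B[e^{M_T}]^2\le\EE_B[e^{2\langle M\rangle_T}]$ by the Cauchy--Schwarz inequality. With \eqref{e.ito}, Jensen's inequality and \eqref{e.gauss}, we obtain
\begin{align*}
\EE_B[e^{\lambda\gamma_\eps(T,B)}]^2&\le\EE_B\big[e^{2\lambda^2\int_0^T|H^\eps_s|^2ds}\big]\\
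&\le\frac1T\int_0^T\EE_B\big[e^{2\lambda^2T|H^\eps_s|^2}\big]\,ds\le(1-4\lambda^2T^2)^{-1/2},
\end{align*}
which is \eqref{e.exp}.

For the convergence, fix $s<T$ and use \eqref{e.kac} with $n=2$ and $h=(R_\eps-R_\delta)\star k_{T-s}$. By H\"older's inequality we may take $\rho(v)=\|h\|_{3/2}\|q_1\|_3\,v^{-2/3}$, which is integrable on $[0,s]$. As $k_{T-s}\in L^{3/2}(\R^2)$, we have $\|h\|_{3/2}\to0$ when $\eps,\delta\to0$. So $\EE_B|H^\eps_s-H^\delta_s|^2$ tends to $0$, and it is at most $4s$. By It\^o's isometry and dominated convergence, $\gamma_\eps(T,B)$ is Cauchy in $L^2(\PP_B)$. Fatou's lemma extends \eqref{e.exp} to the limit.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.double}]
Let $B'$ be an independent copy of $B$. Run $B$ backwards and then follow $B'$:
\[
X_s=B_{t-s}-B_t,\qquad X_{t+s}=B'_s-B_t,\qquad 0\le s\le t.
\]
Then $X$ is a standard Brownian motion on $[0,2t]$, and $\Phi^\eps_B+\Phi^\eps_{B'}$ is a translate of $\int_0^{2t}\varphi_\eps(\cdot-X_s)\,ds$. By \eqref{e.norm} at time $2t$,
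\begin{equation}\label{e.double}
\EE[Z_\eps(B)Z_\eps(B')]=e^{\frac12\|\Phi^\eps_B+\Phi^\eps_{B'}\|_2^2-2C_\eps t}=e^{\gamma_\eps(2t,X)+m_\eps(2t)}.
\end{equation}
The Cauchy--Schwarz inequality and \eqref{e.exp}, with $\lambda=2$ and $T=2t$, now give
\begin{align*}
\EE\big[(\EE_B[\psi Z_\eps(B)])^2\big]&=e^{m_\eps(2t)}\,\EE_{B,B'}\big[\psi(B)\psi(B')e^{\gamma_\eps(2t,X)}\big]\\
&\le e^{m_\eps(2t)}(1-64t^2)^{-1/8}\,\EE_B[\psi^2],
\end{align*}
and $m_\eps(2t)$ is bounded by \eqref{e.mean}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.soft}]
Write $\hat g(\xi)=\int e^{-i\xi\cdot y}g(y)\,dy$. Convolution with $\varphi_\eps^{\otimes n}$ has the Fourier multiplier $\theta_{\eps,n}(\xi)=\prod_{j=1}^n\hat\varphi(\eps\xi_j)$, which satisfies $|\theta_{\eps,n}|\le1$ and tends to $1$ pointwise. By \eqref{e.iso} and Plancherel's theorem,
\[
\EE[v_\eps^2]=\sum_{n=0}^\infty\frac{n!}{(2\pi)^{2n}}\int|\theta_{\eps,n}|^2|\hat g_n|^2\,d\xi.
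\]
By Fatou's lemma, this sum is still finite when $\theta_{\eps,n}$ is replaced by $1$. Hence $g_n\in L^2(\R^{2n})$ and $\sum_nn!\|g_n\|_2^2<\infty$. Dominated convergence then gives
\[
\EE\Big[\Big(v_\eps-\sum_{n=0}^\infty I_n(g_n)\Big)^2\Big]=\sum_{n=0}^\infty\frac{n!}{(2\pi)^{2n}}\int|\theta_{\eps,n}-1|^2|\hat g_n|^2\,d\xi\to0.\qedhere
\]
\end{proof}

\appendix
\section{Technical lemmas}

We check the two facts that were used to state Theorem~\ref{t.main}.

\subsection{A measurable version of the density}\label{s.meas}

Consider the image of $ds\otimes\hat\PP_{t,B}$, with $s\in[0,t]^n_<$, under the map $(s,B)\mapsto(s,B_{s_1},\ldots,B_{s_n},B_t)$. For almost every $s$, the vector $(B_{s_1},\ldots,B_{s_n},B_t)$ has a density under $\PP_B$, hence under $\hat\PP_{t,B}$. By Fubini's theorem the image measure is absolutely continuous, and we take $\mathscr F$ to be a Borel version of its density. Testing against products of a Borel set of times and a rational box shows that, for almost every $s$, the section $\mathscr F_{s_1,\ldots,s_n,t}$ is the density of the vector.

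\subsection{The constants \texorpdfstring{$\mu_1$ and $\mu_2$}{mu1 and mu2}}\label{s.const}

The limit in \eqref{e.mean} is \cite[Lemma 1.1]{GX}; here is the computation. Let $R=\varphi\star\varphi$, let $\kappa$ be Euler's constant, and let $E_1(a)=\int_a^\infty e^{-b}\,db/b$. The classical expansion of $E_1$ gives
\[
E_1(a)+\log a+\kappa=\int_0^a\frac{1-e^{-b}}b\,db\in[0,2\sqrt a].
\]
Since $\int_0^sq_v(y)\,dv=\frac1{2\pi}E_1(|y|^2/2s)$, we get
\begin{align*}
\EE_B\int_0^sR_\eps(B_s-B_u)\,du&=\frac1{2\pi}\int R(z)E_1\Big(\frac{\eps^2|z|^2}{2s}\Big)dz\\
&=C_\eps+\frac{\log(2s)-\kappa}{2\pi}-\frac1\pi\int R(z)\log|z|\,dz+O\Big(\frac\eps{\sqrt s}\Big).
\end{align*}
Integrating over $s\in[0,t]$ proves \eqref{e.mean}, with
\[
\mu_1=\frac{\log2-1-\kappa}{2\pi}-\frac1\pi\int R(z)\log|z|\,dz,\qquad\mu_2=\frac1{2\pi}.
\]

\end{document}
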